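\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bfJ}{\mathbf J}
\newcommand{\bI}{\mathbf I}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\aFl}{\mathcal{AF}_n}
\newcommand{\uPi}{\underline{\Pi}}
\newcommand{\uGr}{\underline{\Gr}}

\begin{document}

\title[Flatness of global positroid varieties]
{Flatness of global positroid varieties by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin's global positroid varieties are families over the affine line that
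degenerate positroid varieties to subvarieties of the juggling variety.
We give a short proof that these families are flat. Through every point of the
special fiber we write down a curve that leaves this fiber and moves each
subspace by a lower unitriangular matrix. The construction needs only the
invertibility of a Vandermonde matrix. We deduce that the special fiber is
equidimensional and that its projections to the Grassmannian factors are the
rotated positroid varieties; the surjectivity of these projections was
conjectured by Feigin.
\end{abstract}

\maketitle

\section{Introduction}
A positroid variety is an intersection of $n$ cyclically shifted Schubert
varieties in the Grassmannian $\Gr_{k,n}$ of $k$-planes in $\bC^n$,
$1\le k<n$. These varieties grew out of total positivity \cite{Pos06}, and their
geometry was developed in \cite{KLS13}. There is one positroid variety
$\Pi_\bfJ$ for each juggling pattern $\bfJ=(J_b)_{b\in\bZ_n}$, that is, for each
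cyclic sequence of $k$-subsets of $\{1,\dots,n\}$ in which $1<j\in J_b$ implies
$j-1\in J_{b+1}$.

The Grassmannian has a degeneration familiar from the theory of local models
\cite{Go01} and of quiver Grassmannians \cite{FLP22}. For $\veps\in\bC$ put
\[
M(\veps)(u_1,\dots,u_n)=(u_2,\dots,u_n,\veps u_1),
\]
and let $\uGr_{k,n}\subset\bA^1\times\prod_{b\in\bZ_n}\Gr_{k,n}$ be the set of
tuples $(\veps,(U_b)_b)$ with $M(\veps)U_b\subset U_{b+1}$ for all $b\in\bZ_n$.
Its fiber over $\veps$ is denoted by $\Gr_{k,n}(\veps)$, and $\Gr_{k,n}(0)$ is
called the juggling variety. Feigin \cite{F25} introduced the global positroid
variety
\[
\uPi_\bfJ=\{(\veps,(U_b)_b)\in\uGr_{k,n}:\ U_b\in X^-_{J_b}\text{ for all }b\},
\]
taken with its reduced structure; here $X^-_J$ is the opposite Schubert variety
of $J$. Let $\pi:\uPi_\bfJ\to\bA^1$ be the projection and let
$\Pi_\bfJ(\veps)$ be its reduced fibers. Our purpose is to give an elementary
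proof of the main theorem of \cite{F25}.

\begin{thm}[{\cite[Theorem 1.1]{F25}}]\label{thm:flat}
For every juggling pattern $\bfJ$, the open set $\pi^{-1}(\bA^1\setminus\{0\})$
is dense in $\uPi_\bfJ$, and the morphism $\pi$ is flat.
\end{thm}

The proof in \cite{F25}, the only one known to us, begins by finding the
irreducible components of $\Pi_\bfJ(0)$. It uses the decomposition of the
juggling variety into affine Schubert varieties, the irreducibility and the
dimensions of affine Richardson varieties, and the dimension formula for
$\Pi_\bfJ$. One point on each component is then lifted, and a dimension count
concludes (compare \cite[Section 5]{Go05}). We use none of these ingredients.
Theorem \ref{thm:flat} follows at once from the next statement, in which $\bfJ$
does not appear. Let $N^-\subset GL_n$ be the group of lower unitriangular
matrices.

\begin{thm}\label{thm:lift}
Let $(U_b)_b\in\Gr_{k,n}(0)$. There are a Zariski open neighborhood $D$ of $0$
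in $\bA^1$ and morphisms $h_b:D\to N^-$, $b\in\bZ_n$, such that
\[
h_b(0)=\Id\qquad\text{and}\qquad
\bigl(h_b(s)U_b\bigr)_b\in\Gr_{k,n}(s^n)\ \text{ for all } s\in D.
\]
\end{thm}

The closest earlier results concern the ambient family $\uGr_{k,n}$, whose
flatness goes back to G\"ortz \cite{Go01}. Explicit lifts of points of its
special fiber were found by Achar and Bourque \cite{AB24} and, in mixed
characteristic, by Li \cite{Li26}, whose Grassmann necklace construction also
has ramification index $n$. These authors lift the torus fixed points and reach
the other points through the action of the Iwahori group. That action does not
preserve the conditions $U_b\in X^-_{J_b}$. The new feature of Theorem
\ref{thm:lift} is that the lift of an arbitrary point preserves all of them.

Two devices in our proof are borrowed from linear control theory. We perturb
$M(0)$ by a rank one operator so as to prescribe the monodromy around the cycle;
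this is pole placement by output injection. The $h_b$ are the observability
matrices of the perturbed system, and their triangularity expresses the
classical invariance of observability indices under output injection. See
\cite{Br70,Kai80}, and \cite{JL96} for periodic systems.

Since our proof of flatness needs no information about the components of the
special fiber, the order of the arguments in \cite{F25} can be reversed. Write
$\rot^b\bfJ=(J_{a+b})_{a\in\bZ_n}$, and let $\pr_b$ be the projection to the
$b$-th Grassmannian.

\begin{thm}\label{thm:special}
Let $\bfJ$ be a juggling pattern.
\begin{enumerate}
\item One has $\pr_b(\Pi_\bfJ(0))=\Pi_{\rot^b\bfJ}$ for all $b$, and
\[
\Pi_\bfJ(0)=\Gr_{k,n}(0)\cap\prod_{b\in\bZ_n}\Pi_{\rot^b\bfJ}.
\]
\item Every irreducible component of $\Pi_\bfJ(0)$ has dimension $\dim\Pi_\bfJ$.
\item For each $b$, exactly one irreducible component of $\Pi_\bfJ(0)$ is mapped
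by $\pr_b$ onto $\Pi_{\rot^b\bfJ}$, and it is mapped birationally.
\end{enumerate}
\end{thm}

The displayed formula is \cite[Theorem 1.3]{F25}, and (2) is part of
\cite[Theorem 1.2]{F25}. Statement (3) proves the geometric form of
\cite[Conjecture 1.4]{F25}. The rest of \cite[Theorem 1.2]{F25} identifies the
components with affine Richardson varieties. We include it for completeness as
Proposition \ref{prop:Rich}, where the argument is essentially Feigin's. The
conjectures of \cite{F25} on defining ideals and cohomology are not addressed.

Section \ref{sec:prelim} fixes notation. Theorems \ref{thm:lift} and
\ref{thm:flat} are proved in Section \ref{sec:global}, and the special fiber is
treated in Section \ref{sec:special}. The Appendix writes out the lift for $k=1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schubert and positroid varieties}
Let $w_1,\dots,w_n$ be the standard basis of $W=\bC^n$. For a $k$-subset $J$,
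the variety $X^-_J\subset\Gr_{k,n}$ is the closure of the orbit of
$\mathrm{span}\{w_j:j\in J\}$ under the invertible lower triangular matrices.
In particular, it is stable under $N^-$ and under the diagonal torus. With
$\varphi=M(1)$, the positroid variety of $\bfJ$ is
\begin{equation}\label{eq:positroid}
\Pi_\bfJ=\{U\in\Gr_{k,n}:\ \varphi^bU\in X^-_{J_b}\text{ for all }b\in\bZ_n\}.
\end{equation}
It is irreducible \cite[Section 5]{KLS13}. We need this fact only for parts (2)
and (3) of Theorem \ref{thm:special}.

\subsection{Vectors as polynomials}
We identify $u=(u_1,\dots,u_n)\in W$ with the polynomial
$u(x)=u_1x^{n-1}+u_2x^{n-2}+\dots+u_n$, and we write $\la(u)=u_1$. Then
\begin{equation}\label{eq:shift}
(M(0)u)(x)=x\,u(x)-\la(u)\,x^n.
\end{equation}
Fix a primitive $n$-th root of unity $\zeta$. The \emph{nodes} attached to
$s\in\bC^*$ are the $k$ numbers $s,\zeta s,\dots,\zeta^{k-1}s$. Each node $z$
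satisfies $z^n=s^n$.

\section{Global positroid varieties}\label{sec:global}

\subsection{The family away from zero}
We start with an observation from \cite[Section 3]{F25}.

\begin{lem}\label{lem:generic}
The map $(\pi,\pr_b)$ restricts to an isomorphism
$\pi^{-1}(\bC^*)\to\bC^*\times\Pi_{\rot^b\bfJ}$.
\end{lem}
\begin{proof}
After a cyclic relabeling we may assume $b=0$. Let $\veps\ne0$. Since
$M(\veps)^n=\veps\,\Id$, the points of $\Gr_{k,n}(\veps)$ are the tuples
$(M(\veps)^aU_0)_{0\le a<n}$ with $U_0$ arbitrary. The matrix $M(\veps)^a$ is an
invertible diagonal matrix times $\varphi^a$. Hence
$M(\veps)^aU_0\in X^-_{J_a}$ if and only if $\varphi^aU_0\in X^-_{J_a}$, and
\eqref{eq:positroid} applies.
\end{proof}

\subsection{Lifting points}

\begin{lem}\label{lem:interp}
Let $U\in\Gr_{k,n}$. There are a Zariski open neighborhood $D$ of $0$ in $\bA^1$
and a vector $f\in U$, depending regularly on $s\in D$ and equal to zero at
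$s=0$, such that for every $s\in D\setminus\{0\}$:
\begin{enumerate}
\item[(a)] an element of $U$ is determined by its values at the nodes;
\item[(b)] the polynomial $f$ takes the value $s^n$ at every node.
\end{enumerate}
\end{lem}
\begin{proof}
Choose an echelon basis $y_1,\dots,y_k$ of $U$ of the form
\[
y_j(x)=x^{d_j}+\text{terms of higher degree},\qquad 0\le d_1<\dots<d_k<n.
\]
The matrix $E(s)=\bigl(s^{-d_j}y_j(\zeta^rs)\bigr)_{0\le r<k,\ 1\le j\le k}$ is
polynomial in $s$, and $E(0)=(\zeta^{rd_j})$ is the Vandermonde matrix of the
distinct numbers $\zeta^{d_j}$. So $D=\{s:\det E(s)\ne0\}$ contains $0$, and (a)
holds. Put
\[
c(s)=E(s)^{-1}(1,\dots,1)^{T},\qquad f=\sum_{j=1}^k c_j(s)\,s^{n-d_j}\,y_j .
\]
Then (b) holds, and $f=0$ at $s=0$ because all $d_j<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Apply Lemma \ref{lem:interp} to each $U_b$. This gives vectors $f_b\in U_b$,
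defined for $s$ in a common neighborhood $D$ of $0$. Define operators on $W$ by
\[
C_bu=M(0)u+\la(u)f_{b+1},\qquad
C_b^{(i)}=C_{b+i-1}\cdots C_{b+1}C_b ,
\]
and set
\[
h_bu=\bigl(\la(u),\ \la(C_b^{(1)}u),\ \dots,\ \la(C_b^{(n-1)}u)\bigr).
\]
All these operators depend regularly on $s\in D$. At $s=0$ every $C_b$ equals
$M(0)$, so $h_b(0)=\Id$. For any $s$, every $C_a$ sends $w_j$ to $w_{j-1}$ when
$j>1$. Thus $C_b^{(i)}w_j=w_{j-i}$ for $i<j$, and the first $j$ coordinates of
$h_bw_j$ are $0,\dots,0,1$. This says that $h_b\in N^-$.

Now let $s\ne0$ and $u\in U_b$. Both $M(0)u$ and $f_{b+1}$ lie in $U_{b+1}$, so
$C_bu\in U_{b+1}$. By \eqref{eq:shift} and (b), at every node $z$ we have
\[
(C_bu)(z)=z\,u(z)-\la(u)\bigl(z^n-f_{b+1}(z)\bigr)=z\,u(z).
\]
Going once around the cycle, we see that $C_b^{(n)}u$ is an element of $U_b$
with the values $z^nu(z)=s^nu(z)$ at the nodes. By (a), $C_b^{(n)}u=s^nu$.
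Therefore
\[
M(s^n)h_bu=\bigl(\la(C_b^{(1)}u),\ \dots,\ \la(C_b^{(n-1)}u),\
\la(C_b^{(n)}u)\bigr)=h_{b+1}C_bu .
\]
Hence $M(s^n)h_bU_b\subset h_{b+1}U_{b+1}$ for all $b$, as required.
\end{proof}

\subsection{Flatness}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $(U_b)_b\in\Pi_\bfJ(0)$ and take $h_b$ as in Theorem \ref{thm:lift}. Since
$N^-$ preserves each $X^-_{J_b}$, the morphism
\[
D\ni s\longmapsto\bigl(s^n,(h_b(s)U_b)_b\bigr)
\]
takes values in $\uPi_\bfJ$. It sends $0$ to the given point and
$D\setminus\{0\}$ into $\pi^{-1}(\bC^*)$. So $\pi^{-1}(\bC^*)$ is dense. By Lemma
\ref{lem:generic} this open set is a product with $\bC^*$, so every irreducible
component of $\uPi_\bfJ$ dominates $\bA^1$. For a reduced scheme over a smooth
curve, this property is equivalent to flatness
\cite[Proposition III.9.7]{Ha77}.
\end{proof}

\section{The special fiber}\label{sec:special}

\subsection{Projections and dimension}

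\begin{proof}[Proof of Theorem \ref{thm:special}]
(1) The map $q_b=(\pi,\pr_b):\uPi_\bfJ\to\bA^1\times\Gr_{k,n}$ is proper, so it
commutes with taking closures. Theorem \ref{thm:flat} and Lemma
\ref{lem:generic} give
\[
q_b(\uPi_\bfJ)=\overline{\bC^*\times\Pi_{\rot^b\bfJ}}
=\bA^1\times\Pi_{\rot^b\bfJ}.
\]
Over $\veps=0$ this reads $\pr_b(\Pi_\bfJ(0))=\Pi_{\rot^b\bfJ}$. It also yields
one inclusion in the formula for $\Pi_\bfJ(0)$. The other inclusion holds
because $\Pi_{\rot^b\bfJ}\subset X^-_{J_b}$.

(2) The variety $\uPi_\bfJ$ has a dense open subset isomorphic to
$\bC^*\times\Pi_\bfJ$, so it is irreducible of dimension $\dim\Pi_\bfJ+1$. By
Krull's principal ideal theorem, the zero set of the nonzero function $\veps$
has pure codimension one.

(3) The morphism $q_b:\uPi_\bfJ\to\bA^1\times\Pi_{\rot^b\bfJ}$ is proper and
birational. Let $Y$ be the smooth locus of $\Pi_{\rot^b\bfJ}$. By the valuative
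criterion of properness, $q_b^{-1}$ is defined at all codimension one points of
the smooth variety $\bA^1\times Y$. So $q_b$ is an isomorphism over an open set
that meets the divisor $\{0\}\times Y$. Hence
$\pr_b:\Pi_\bfJ(0)\to\Pi_{\rot^b\bfJ}$ is an isomorphism over a dense open subset
of the target. It follows that exactly one component dominates the target, and
that it does so birationally. This component is projective, so its image is all
of $\Pi_{\rot^b\bfJ}$.
\end{proof}

\subsection{Affine Richardson varieties}
Nothing above depends on this subsection. Consider the formal series
$\sum_i c_ie_i$ whose support in $\bZ$ is bounded above. They form an
$n$-dimensional space over $\bC((t))$, with $te_i=e_{i-n}$. Let $F_a$ and $F^a$
consist of the series supported in $\bZ_{\le a}$ and in $\bZ_{>a}$,
respectively. The affine flag variety $\aFl$ parametrizes increasing chains
$(L_b)_{b\in\bZ}$ of $\bC[[t]]$-lattices with $\dim L_{b+1}/L_b=1$ and
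$tL_b=L_{b-n}$. The Iwahori group $\bI$ is the stabilizer of all $F_a$, and the
opposite Iwahori group $\bI^-$ is the stabilizer of all $F^a$.

An affine permutation is a bijection $\sigma:\bZ\to\bZ$ with
$\sigma(i+n)=\sigma(i)+n$. It defines a point $p_\sigma\in\aFl$, whose $b$-th
lattice consists of the series supported in $\sigma(\bZ_{\le b})$. Put
\[
Z_\tau=\overline{\bI p_\tau},\qquad Z^-_\sigma=\overline{\bI^-p_\sigma},\qquad
R_\sigma^\tau=Z^-_\sigma\cap Z_\tau,
\]
and $r_\sigma(a,b)=\#\{i\le b:\sigma(i)>a\}$. A juggling pattern determines an
affine permutation $w_\bfJ$ by $w_\bfJ(\bZ_{\le b})=\bZ_{\le b}\cup(b+J_b)$. For
a $k$-subset $S\subset\bZ_n$, let $w_S(i)=i+n$ if $i\bmod n\in S$, and
$w_S(i)=i$ otherwise. We quote three standard facts.

\begin{enumerate}
\item[(A)] The orbits $\bI^-p_\tau$ partition $\aFl$, and $Z^-_\sigma$ is the
union of those with $\tau\ge\sigma$ in the Bruhat order. One has
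$p_\sigma\in Z_\tau$ if and only if $\sigma\le\tau$. The variety
$R_\sigma^\tau$ is irreducible if $\sigma\le\tau$ and empty otherwise
\cite{Kum02,Kum17}.
\item[(B)] One has $\sigma\le\tau$ if and only if $r_\sigma(a,b)\le r_\tau(a,b)$
for all $a,b$, with equality for $a\ll b$ \cite[Theorem 8.3.7]{BB05}. (The
equality says that $\sigma$ and $\tau$ lie in the same coset of the affine
symmetric group.)
\item[(C)] Embed $\Gr_{k,n}(0)$ in $\aFl$ by $L_b=F_b\oplus U_b$, where $w_j$ is
identified with $e_{b+j}$. The image is $\bigcup_S Z_{w_S}$, and all $w_S$ have
length $k(n-k)$ \cite{KR00,Go01}.
\end{enumerate}

\begin{prop}[{\cite[Theorem 1.2]{F25}}]\label{prop:Rich}
The irreducible components of $\Pi_\bfJ(0)$ are the varieties
$R_{w_\bfJ}^{w_S}$ with $w_S\ge w_\bfJ$.
\end{prop}
\begin{proof}
Let $(U_b)_b\in\Gr_{k,n}(0)$, and suppose that its lattice chain lies in
$\bI^-p_\tau$. Then $r_\tau(a,b)=\dim(L_b\cap F^a)$. This number equals $b-a+k$
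for $a\le b$ and $0$ for $a\ge b+n$, and the same is true of $r_{w_\bfJ}(a,b)$.
Taking $a=b+m$ in (B), we find that $\tau\ge w_\bfJ$ if and only if
\[
\dim\bigl(U_b\cap\mathrm{span}\{w_{m+1},\dots,w_n\}\bigr)\ge\#\{j\in J_b:j>m\}
\]
for all $b$ and all $0<m<n$. These are the Schubert conditions
$U_b\in X^-_{J_b}$. By (A) and (C),
\[
\Pi_\bfJ(0)=\Gr_{k,n}(0)\cap Z^-_{w_\bfJ}
=\bigcup_{S:\ w_S\ge w_\bfJ}R_{w_\bfJ}^{w_S}.
\]
Each term is irreducible. The $w_S$ are pairwise incomparable, so the point
$p_{w_S}$ lies in the term labeled by $S$ and in no other.
\end{proof}

\appendix
\section{Projective spaces}
Let $k=1$ and let $U_b=\bC y_b$, $b\in\bZ_n$, be a point of $\Gr_{1,n}(0)$. The
only node is $s$, so $f_b=s^ny_b/y_b(s)$. The construction of Section
\ref{sec:global} gives
\[
C_by_b=\frac{s\,y_b(s)}{y_{b+1}(s)}\,y_{b+1},\qquad
h_by_b=\sum_{i=0}^{n-1}\frac{s^i\,y_b(s)}{y_{b+i}(s)}\,\la(y_{b+i})\,w_{i+1}.
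\]
For example, if $y_b=w_1$ for all $b$, then every lifted line is spanned by
$(1,s,\dots,s^{n-1})$.

At this point of $\Gr_{1,n}(0)$ the exponent $n$ in Theorem \ref{thm:lift}
cannot be lowered (compare \cite{Li26}). Indeed, at nearby points of
$\uGr_{1,n}$ the line $U_b$ has a generator $v_b=(1,a_b,\dots)$, and
$M(\veps)v_b=a_bv_{b+1}$. Hence $\veps=a_0a_1\cdots a_{n-1}$, and this function
vanishes to order at least $n$ along any curve through the point.

\end{document}
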